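\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cEnd}{\mathcal End\,}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{A Mukai model in genus eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We fill the first gap in Mukai's list of models of polarized K3 surfaces. We construct an explicit rank 3 vector bundle on a five-dimensional linear section of $G(2,6)$ and prove that the general K3 surface of genus 11 is the zero locus of one of its sections. We also prove that the general K3 surface and the general canonical curve of genus 11 are linear sections of the spinor variety $OG(6,12)$.
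\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. Let $\mathcal F_g$ be the moduli space of primitively polarized K3 surfaces $(S,H)$ with $H^2=2g-2$. By a \emph{Mukai model} of genus $g$ we mean a Fano variety with a globally generated vector bundle, both fixed, such that the general member of $\mathcal F_g$ is the zero locus of a regular section of the bundle. Mukai found models for $g\le 10$ and $g=12,13,16,18,20$ (see \cite{Mu88}, and \cite{PSY} for a survey). Here is a part of his list, with $U$ and $Q$ the tautological subbundle and quotient bundle.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
genus & variety & bundle\\
\hline
$7$ & $OG(5,10)$ & $\cO(1)^{8}$\\
$8$ & $G(2,6)$ & $\cO(1)^{6}$\\
$9$ & $LG(3,6)$ & $\cO(1)^{4}$\\
$10$ & adjoint variety of $G_2$ & $\cO(1)^{3}$\\
$11$ & ? & ?\\
$12$ & $G(3,7)$ & $(\bigwedge^2U^*)^{3}\oplus\cO(1)$\\
$13$ & $G(3,7)$ & $(\bigwedge^2U^*)^{2}\oplus\bigwedge^3Q$\\
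\hline
\end{tabular}
\end{center}
Meng has recently given constructions in genus 15 and 21 \cite{Me1,Me2}. To our knowledge the lowest missing case has remained open.

\begin{pro}
Is there a Mukai model of genus $11$? Is the general K3 surface of genus $11$ a linear section of a homogeneous variety, as it is for $7\le g\le 10$?
\end{pro}

Mukai's method usually starts from a rigid bundle with Mukai vector $(r,H,s)$, where $rs=g$ and $r,s\geq2$. There is no such bundle when $g$ is prime. Neither is there a prime Fano threefold of genus 11. What is known in this genus has been obtained in other ways. Mukai \cite{Mu96} deduced the unirationality of $\mathcal F_{11}$ from that of the moduli space of curves $\mathcal M_{11}$, due to Chang and Ran \cite{CR}. Hoff and Staglian\`o \cite{HS} gave an algorithm which produces equations of the general surface from birational maps of special Gushel--Mukai fourfolds. The generalized Franchetta conjecture was derived from Mukai's models in \cite{PSY}, and genus 11 needed a separate proof by Lu \cite{Lu}.

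Our starting point is the work of Iliev and Ranestad \cite{IR} and Kapustka \cite{Ka}. By projecting from nodes they embed linear sections of the Mukai variety of genus $g\le10$ into the Mukai variety of genus $g-1$. This suggests looking for surfaces of genus 11 inside Mukai varieties of smaller genus. We find them in $G(2,6)$, and we answer both questions affirmatively.

Both answers come from deforming the intersections of four divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$. These are the classical determinantal quartics. With the polarization $\cO(1,1)$ they have genus 11, but they depend on only 18 moduli. They are the zero loci of sections of $S^2U^*$ on codimension 3 linear sections of $G(2,6)$. On such a section the bundle $S^2U^*$ is no longer rigid, and its deformation supplies the nineteenth modulus.

The deformed bundles are parametrized by a plane cubic. This is the curve attached to the fivefold by Kuznetsov's homological projective duality \cite{Ku}, although we do not use that theory. Bundles parametrized by a curve also occur in the description of genus 13 by Kanemitsu and Mukai \cite{KM}. The tensors in our formulas are those defining the Sklyanin algebras \cite{ATV}.

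The results are stated in Section \ref{st}. In Section \ref{descr} we describe the varieties and construct the bundles. Section \ref{proofs} contains the proofs, none of which uses a computer, and Section \ref{appl} gives applications.

\section{Statements}\label{st}

Coordinates on $\CC^3$ are indexed by $\mathbb Z/3$. For $w\in\CC^3$ define a bilinear map $\mu_w\colon\CC^3\times\CC^3\to\CC^3$ by
$$\mu_w(u,v)_i=w_0\,u_iv_i+w_1\,u_{i+1}v_{i+2}+w_2\,u_{i+2}v_{i+1}.$$
For $o=(0,1,-1)$ the map $\mu_o$ is the cross product. Both $\mu_w(u,\cdot)$ and $\mu_w(\cdot,u)$ have determinant
$$D_w(u)=(w_0^3+w_1^3+w_2^3)\,u_0u_1u_2-w_0w_1w_2\,(u_0^3+u_1^3+u_2^3).$$
For general $w$ the cubic $E=\{D_w=0\}\subset\PP^2$ is smooth. It passes through $o$.

Let $V=\CC^3\oplus\CC^3$ and $G=G(2,V)$. Let $X=X_w\subset G$ be the codimension 3 linear section consisting of the planes on which the $\CC^3$-valued skew form
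$$\big((u,v),(u',v')\big)\mapsto\mu_w(u,v')-\mu_w(u',v)$$
vanishes. For $p\in E$ define on $X$
$$\Phi_p\colon U\otimes\CC^3\to\cO_X\otimes\CC^3,\quad (u,v)\otimes r\mapsto\mu_p(u,r),\qquad\text{and}\qquad \cG_p=(\ker\Phi_p)^*.$$

\begin{thm}\label{A}
Fix a general $w$. Then $X\subset\PP^{11}$ is a smooth Fano fivefold, and the following holds for all but finitely many $p\in E$. The sheaf $\cG_p$ is a globally generated vector bundle of rank $3$, with $\det\cG_p=\cO(3)$ and $h^0(\cG_p)=21$. A general section vanishes on a K3 surface of genus $11$, and the resulting map
$$\PP H^0(X,\cG_p)=\PP^{20}\dashrightarrow\mathcal F_{11}$$
is dominant.
\end{thm}

Let $\Sigma=OG(6,12)\subset\PP(\Delta)=\PP^{31}$ be the 15-dimensional spinor variety.

\begin{thm}\label{B}
The general K3 surface $S\subset\PP^{11}$ of genus $11$ is a scheme-theoretic linear section $\Sigma\cap\PP^{11}$. Its homogeneous ideal is generated by the restrictions of the quadrics containing $\Sigma$.
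\end{thm}

These sections are not transverse, since a general $\PP^{11}$ misses $\Sigma$. They are not unique either. The space $\Delta$ carries an invariant symplectic form $\omega$, for which the affine tangent spaces of $\Sigma$ are Lagrangian \cite{LM}. So the restriction of $\omega$ to the span of $S$ lies in the kernel $\mathcal K_S$ of the Gaussian map
$$\textstyle\bigwedge^2H^0(S,H)\to H^0(S,\Omega_S(2H)),\qquad x\wedge y\mapsto x\,dy-y\,dx.$$

\begin{thm}\label{C}
The surfaces of Theorem \ref{B} can be taken in one $90$-dimensional component of the Hilbert scheme of $\Sigma$. For general $S$ we have $\dim\mathcal K_S=6$. The embeddings of $S$ belonging to this component depend on five parameters modulo $\operatorname{Spin}(12)$, and restriction of $\omega$ maps them dominantly and generically finitely to $\PP(\mathcal K_S)=\PP^5$.
\end{thm}

All three theorems concern the general surface. We do not determine which special surfaces occur, nor the degree of the map in Theorem \ref{C}.

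\section{Descriptions of the varieties and the bundles}\label{descr}

\subsection{Homogeneous bundles on $G(2,6)$}\label{bott}
We call a sheaf acyclic if all its cohomology groups vanish. Apply Bott's theorem to the shifted weights $(k+j+5,j+4,3,2,1,0)$ and $(k+j+5,j+4,4,2,1,0)$. It gives the following facts on $G$.
\begin{itemize}
\item $S^kU^*(j)$ is acyclic if $-4\le j\le-1$ or $-5\le k+j\le-2$.
\item The only nonzero cohomology group of $S^4U^*(-5)$ is $H^4$, of dimension one.
\item $S^kU^*(j)\otimes Q^*$ is acyclic if $-4\le j\le -2$.
\end{itemize}
Put $\cG=S^2U^*$. Then $\bigwedge^2\cG^*=\cG^*(-1)$ and $\cEnd\cG=\cO\oplus S^2U^*(-1)\oplus S^4U^*(-2)$. Let $X$ be a smooth linear section of codimension 3. Its Koszul complex shows that $\cG|_X$ has no higher cohomology and that
\begin{equation}\label{coh}
H^0(X,\cG)=S^2V^*,\qquad \Hom_X(S^2U,U)=V^*,\qquad H^1(X,\cEnd\cG)\xrightarrow{\ \sim\ }H^4(G,\cEnd\cG(-3))\cong\CC.
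\end{equation}

\subsection{Determinantal surfaces}\label{det}
Let $P=\PP^3\times\PP^3$, with hyperplane classes $h_1,h_2$, and write $\cO_P(1)=\cO(1,1)$. Let $S\subset P$ be a transverse intersection of four divisors of this class. It is a K3 surface with $h_1^2=h_2^2=4$ and $h_1h_2=6$. The classes $H=h_1+h_2$ and $\kappa=h_1-h_2$ satisfy $H^2=20$, $H\kappa=0$ and $\kappa^2=-4$. A class of square 20 in an even lattice is primitive, so $(S,H)\in\mathcal F_{11}$.

Let $\mathcal D$ be the 19-dimensional deformation space of $(S,H)$, identified with an open subset of the period domain. Let $\mathcal D_\kappa\subset\mathcal D$ be the smooth hypersurface of periods orthogonal to $\kappa$.

\begin{lemm}\label{18}
Varying the four equations of $S$ gives a submersion to $\mathcal D_\kappa$.
\end{lemm}
\begin{proof}
The variations fill $H^0(N_{S/P})$, whose image in $H^1(T_S)$ is the kernel of the map to $H^1(T_P|_S)$. Since $H^1(S,\cO(h_i))=0$, the Euler sequences embed $H^1(T_P|_S)$ in $H^2(\cO_S)^2$. The composite map is contraction with $h_1$ and $h_2$, and its kernel is the tangent space of $\mathcal D_\kappa$.
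\end{proof}

A nondegenerate form $q\in S^2V^*$ is a section of $\cG$. Its zero locus $Y=Y_q\subset G$ is the fivefold of isotropic planes. Write $(V,q)=\bigwedge^2A$ with $\dim A=4$. Then $Y$ is the flag variety in $P=\PP(A)\times\PP(A^*)$. It is cut out by the identity $1\in\operatorname{End}A=H^0(\cO_P(1))$, and
$$H^0(Y,\cO(1))=\textstyle\bigwedge^2V^*=\mathfrak{sl}(A).$$
Hence a transverse intersection $S_q=X\cap Y_q$ is a surface of the above type.

\begin{lemm}\label{zeta}
The connecting map of the conormal sequence of $Y\subset G$ sends $\kappa\in H^1(\Omega_Y)$ to a nonzero class $\zeta\in H^2(Y,\cG^*)$.
\end{lemm}
\begin{proof}
For $i=1,2,3$ the bundle $\Omega_G\otimes\bigwedge^i\cG^*$ is the tensor product of $Q^*$ with, respectively,
$$S^3U^*(-3)\oplus U^*(-2),\qquad S^3U^*(-4)\oplus U^*(-3),\qquad U^*(-4).$$
So it is acyclic. By the Koszul complex of $q$, the space $H^1(\Omega_G|_Y)=H^1(\Omega_G)$ is spanned by the hyperplane class. Its image in $H^1(\Omega_Y)$ does not contain $\kappa$.
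\end{proof}

\subsection{The fivefolds $X_w$}
Let $e_j$ and $f_k$ be the coordinates on the two summands of $V$, and fix a volume form on $V$. The equations of $X_w$ form the triple $\ell^w\in R=(\bigwedge^2V^*)^{3}$, where
$$\ell^w_i=w_0\,e_i\wedge f_i+w_1\,e_{i+1}\wedge f_{i+2}+w_2\,e_{i+2}\wedge f_{i+1}.$$
Let $R_w\subset R$ be the tangent space at $\ell^w$ to its orbit under $SL(V)\times SL_3$. For $q\in S^2V^*$ and $x,y\in\bigwedge^2V^*$, let $x\circ y\in\bigwedge^2V^*$ be the image of $x\wedge y\in\bigwedge^4V^*=\bigwedge^2V$ under $\bigwedge^2q$. Put
$$\delta_m=(\ell^w_m\circ\ell^w_0,\ \ell^w_m\circ\ell^w_1,\ \ell^w_m\circ\ell^w_2)\in R,\qquad m\in\mathbb Z/3.$$

\begin{lemm}\label{span}
For general $w$ and $q$ we have
$$R=R_w+\{\ell^{w'}:w'\in\CC^3\}=R_w+\langle\delta_0,\delta_1,\delta_2\rangle.$$
In particular $X_w$ is a smooth fivefold for general $w$.
\end{lemm}
\begin{proof}
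For $z\in R$ let $z_{ijk}$ be the coefficient of $e_j\wedge f_k$ in $z_i$, and let $[ijk]$ be the corresponding basis vector. For $d\in\mathbb Z/3$ let $\varphi_d(z)$ be the sum of the three coefficients $z_{ijk}$ with $i+j+k=0$ and $k-j=d$. We first show that $R_w\supset\bigcap_d\ker\varphi_d$ for general $w$. This follows from three spanning properties. Each is open in $w$, so it can be checked at one value.

(a) The derivations $f_k\mapsto e_j$ applied to $\ell^w$ span the 9-dimensional space $(\bigwedge^2\langle e_0,e_1,e_2\rangle)^3$. For $w=o$ this says that the action of $\mathfrak{gl}_3$ on $\bigwedge^2\CC^3$ is faithful, which is true. The same holds with $e$ and $f$ exchanged.

(b) Consider the three copies of $\mathfrak{sl}_3$ acting on the indices $i,j,k$. Their 18 root vectors applied to $\ell^w$ span the space with basis $[ijk]$, $i+j+k\ne0$. Indeed for $w=(1,0,0)$ they give exactly these 18 basis vectors.

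(c) The diagonal elements of these algebras give the vectors
$$\sum_{i+j+k=0}w_{k-j}(\alpha_i+\beta_j+\gamma_k)[ijk],\qquad \textstyle\sum\alpha_i=\sum\beta_j=\sum\gamma_k=0.$$
They are killed by all $\varphi_d$. The functions $\alpha_i$, $\beta_j$, $\gamma_k$ on the group $\{i+j+k=0\}$ involve disjoint sets of characters. So if $w_0w_1w_2\neq0$ we get a space of dimension 6. It is the whole common kernel of the $\varphi_d$ on the span of the nine vectors $[ijk]$ with $i+j+k=0$.

The first equality now follows from $\varphi_d(\ell^{w'})=3w'_d$. It shows that the orbits of the triples $\ell^w$ fill a dense subset of $R$, so $X_w$ is smooth by Bertini's theorem.

For the second equality it is enough to find one $q$, possibly degenerate, for which the matrix $(\varphi_d(\delta_m))$ is invertible. The coefficient of $e_j\wedge f_k$ in $\sum s_i\ell^w_i$ is $s_{-j-k}w_{k-j}$. The cofactors of this $3\times3$ matrix are
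$$C_{jk}(s)=w_d^2\,s_{n+1}s_{n+2}-w_{d+1}w_{d+2}\,s_n^2,\qquad n=-j-k,\quad d=k-j.$$
Up to a common nonzero factor they are the coordinates of $(\sum s_i\ell^w_i)^2\in\bigwedge^2V$. Take $q=e_0^2+f_0^2+f_1^2+f_2^2$. Then, up to a common nonzero factor,
$$\delta_m=\sum_{i,k}\frac{\partial^2C_{0k}}{\partial s_m\partial s_i}\,[i0k].$$
Only the term $k=d$, $i=-d$ contributes to $\varphi_d(\delta_m)$. It equals $-2w_{d+1}w_{d+2}$ if $m=-d$, and $0$ otherwise. The matrix is therefore invertible.
\end{proof}

\subsection{The bundles $\cG_p$}
From now on $w$ is general. For $p\in E$ we have
\begin{equation}\label{hesse}
D_p=\frac{p_0p_1p_2}{w_0w_1w_2}\,D_w .
\end{equation}
Near $o$ we normalize $p_1=1$. The coefficient in \eqref{hesse} has a simple zero at $o$, because the line $p_0=0$ meets $E$ in three distinct points.

\begin{prop}\label{family}
Over a Zariski neighbourhood $T\subset E$ of $o$ the sheaves $\cG_p$ form a vector bundle on $X\times T$. We have $\cG_o=S^2U^*|_X$, and the Kodaira--Spencer class $\eta\in H^1(X,\cEnd\cG)$ at $o$ is nonzero.
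\end{prop}
\begin{proof}
We first construct a flat family of sheaves which will be the cokernels of the maps $\Phi_p$. Let
$$\Gamma=\{([u],[v]):\mu_w(u,v)=0\}\subset\PP^2\times\PP^2.$$
As $E$ is smooth, the matrices with determinant $D_w$ have corank exactly one along $E$. So both projections map $\Gamma$ isomorphically onto $E$. The degree 3 bundles $\mathcal A=\cO_\Gamma(1,0)$ and $\mathcal B=\cO_\Gamma(0,1)$ are not isomorphic. Otherwise, after a linear change of $v$, the curve $\Gamma$ would lie in the diagonal. Its three equations would then be skew, since no conic contains $E$. They would vanish on the whole diagonal, which is absurd.

Let $a\colon U\to\cO_X^3$ be the projection $(u,v)\mapsto u$, and let $Z\subset X$ be the scheme where $a$ has rank at most one. Consider the $\PP^2$-bundle
$$\pi\colon\widetilde Z=\big\{(([u],[v]),U)\in\Gamma\times G:\ (0,v)\in U\subset\CC u\oplus\CC^3\big\}\to\Gamma.$$
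All these planes $U$ belong to $X$, so we have a map $\rho\colon\widetilde Z\to Z$. It is an isomorphism outside the plane $\{a=0\}\cong\PP^2$. Indeed, there the image and the kernel of $a|_Z$ determine $[u]$ and $[v]$, and the equations of $X$ read $\mu_w(u,v)=0$. Thus $Z$ has codimension 2 in $X$.

Every fibre of $\rho$ is a subscheme of a divisor in $|\mathcal B|$. Since $H^1(\mathcal A\otimes\mathcal B^{-1})=0$, the three sections of $\mathcal A$ surject onto its sections on each fibre. So $\rho$ is finite and $\cO_X^3\to\rho_*\pi^*\mathcal A$ is surjective.

By \eqref{hesse} the matrix $\mu_p(u,\cdot)$ is singular for all $u,p\in E$, and for $p=o$ it has rank 2. So for a suitable $T$ its cokernel is a line bundle $\mathcal L$ on $\Gamma\times T$, with $\mathcal L_o=\mathcal A$. On $\widetilde Z$ we have $a(U)\subset\CC u$. We thus get a complex of $T$-flat sheaves on $X\times T$ with fibres
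\begin{equation}\label{cx}
U\otimes\CC^3\xrightarrow{\ \Phi_p\ }\cO_X^3\longrightarrow\rho_*\pi^*\mathcal L_p\longrightarrow0.
\end{equation}

We claim that it is exact for $p=o$. Consider the complex
$$0\to S^2U\to U\otimes\CC^3\xrightarrow{\ \Phi_o\ }\cO_X^3,$$
where the first map is $x^2\mapsto x\otimes a(x)$. Outside $Z$ it is an exact complex of maps of constant rank. As $Z$ has codimension 2, it is exact everywhere by the Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{Ei}. So $\ker\Phi_o=S^2U$, and $\coker\Phi_o$ has no associated point of codimension greater than 2.

Outside $\{a=0\}$ the sheaf $\coker\Phi_o=\bigwedge^2\coker a$ is a line bundle on $Z$. So the surjection $\coker\Phi_o\to\rho_*\pi^*\mathcal A$ is an isomorphism there. Its kernel is supported in codimension 3, hence is zero. This proves the claim.

By Nakayama's lemma and flatness, after shrinking $T$ the complex \eqref{cx} is exact on $X\times T$. Moreover the kernel of its first map is flat over $T$ and commutes with base change. The fibre of this kernel over $o$ is locally free, so after shrinking $T$ again it is a vector bundle.

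Suppose that $\eta=0$. Let $p(\varepsilon)$, with $\varepsilon^2=0$, be a nonzero tangent vector of $E$ at $o$. Then $\ker\Phi_{p(\varepsilon)}\cong S^2U[\varepsilon]$. By \eqref{coh} its inclusion in $U\otimes\CC^3[\varepsilon]$ has the form $x^2\mapsto x\otimes b(x)$, where $b\colon V\to\CC^3[\varepsilon]$ is linear and $b\equiv a$ modulo $\varepsilon$. The quadratic forms $\mu_{p(\varepsilon)}(a(x),b(x))$ vanish as sections of $\cG$ on $X$, hence identically by \eqref{coh}. For $x=(u,0)\ne0$ the vector $b(x)$ is nonzero modulo $\varepsilon$ and is killed by $\mu_{p(\varepsilon)}(u,\cdot)$. So $D_{p(\varepsilon)}=0$. This is impossible, since the zero in \eqref{hesse} is simple.
\end{proof}

\subsection{The spinor variety $OG(6,12)$}\label{spinor}
Let $A_1,A_2$ be spaces of dimension 4. Write $\CC^{12}$ as the orthogonal sum of $V_1=\bigwedge^2A_1$ and $V_2=\bigwedge^2A_2$. Under $SL(A_1)\times SL(A_2)$ the half-spin representation splits into two Lagrangian subspaces
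$$\Delta=\Delta'\oplus\Delta'',\qquad\Delta'=A_1\otimes A_2,\quad\Delta''=A_1^*\otimes A_2^*.$$
The isotropic spaces $(a_1\wedge A_1)\oplus(a_2\wedge A_2)$ form the Segre variety $P=\PP(A_1)\times\PP(A_2)\subset\Sigma\cap\PP(\Delta')$.

Let $F$ be the dual tautological bundle on $\Sigma$. Then $T_\Sigma=\bigwedge^2F$, and there is an exact sequence
\begin{equation}\label{taut}
0\to F^*\to\cO^{12}\to F\to0.
\end{equation}
In particular $\operatorname{ch}_2(F)=0$. On $P$ this sequence is the direct sum of two sequences $0\to F_i^*\to V_i\otimes\cO\to F_i\to0$, where $F_i$ is the pullback of $\Omega_{\PP^3}(2)$ from the $i$-th factor. So
$$T_\Sigma|_P=T_P\oplus(F_1\otimes F_2).$$
This is the eigenspace decomposition for the central element $(\sqrt{-1},1)$, whose eigenspaces in $\Delta$ are $\Delta'$ and $\Delta''$. It follows that $F_1\otimes F_2$ is a subbundle of $\Delta''\otimes\cO(1)$. Its fibre at $x$ is $\omega$-orthogonal to the affine tangent space $\widehat T_xP$.

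Let $S=P\cap\PP(W)$ be a transverse section, with $W\subset\Delta'$ of dimension 12.

\begin{lemm}\label{cohS}
\begin{enumerate}
\item $H^0(S,F_i)=V_i$ and $H^1(S,F_i)=0$.
\item $H^0(S,F_1\otimes F_2)$ has dimension $42$ and contains $V_1\otimes V_2$, and $H^1(S,F_1\otimes F_2)=0$.
\item The Gaussian map of $S$ is surjective, $H^1(\Omega_S(2))=0$, and $\dim\mathcal K_S=6$.
\item The homogeneous ideal of $S$ in $\PP(W)$ is generated by restrictions of quadrics containing $\Sigma$.
\end{enumerate}
\end{lemm}
\begin{proof}
On $\PP^3$ the bundles $\Omega(1),\Omega(-1),\Omega(-2)$ are acyclic, and $\Omega$ has only $H^1=\CC$. We use the Koszul complex of $S$ in $P$, with twists by $\cO(-j)$ for $1\le j\le4$. All these twists of $F_i$ are acyclic, which gives (1). For $F_1\otimes F_2$ only $j=2$ contributes, with $H^2=\CC$. So $h^0=36+\binom42$, and (2) follows.

For $\Omega_P(2)$ again only $j=2$ contributes, with $H^1=\CC^2$. So $H^1(S,\Omega_P(2))=0$, and $H^0(P,\Omega_P(2))\to H^0(S,\Omega_P(2))$ is onto with kernel of dimension 12. The Gaussian map of $P$ is an isomorphism of spaces of dimension 120. The sequence $0\to\cO_S(1)^4\to\Omega_P(2)|_S\to\Omega_S(2)\to0$ now shows that $H^1(\Omega_S(2))=0$, and that the Gaussian map of $S$ is onto a space of dimension $120-12-48=60$. Its source has dimension 66. This gives (3).

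The variety $\Sigma$ is an intersection of quadrics and does not contain $\PP(\Delta')$. So its quadrics restrict to a nonzero submodule of $I_2(P)=\bigwedge^2A_1^*\otimes\bigwedge^2A_2^*$, which is irreducible. Finally $I_2(P)$ generates the ideal of $P$, and $P$ is arithmetically Cohen--Macaulay. This gives (4).
\end{proof}

\section{The proofs}\label{proofs}

In both constructions we start from a determinantal surface and show that the class $\kappa$ does not stay algebraic. On the fivefold it is lost to first order, and in the spinor variety it is lost to second order. For Theorem \ref{A} we must also show that the fivefold and the bundle can be kept fixed. For this we keep track of the holomorphic 2-form itself, and not only of the line it spans.

\begin{proof}[Proof of Theorem \ref{A}]
We use Proposition \ref{family}. The bundle $\cG_o$ is globally generated and has no higher cohomology. After shrinking $T$ the same is true of all $\cG_p$, and $h^0(\cG_p)=21$, $\det\cG_p=\cO(3)$. The zero loci of transverse sections of the $\cG_p$ form a smooth family over a connected base. It contains the surfaces $S_q$, so all its members are K3 surfaces of genus 11. It remains to prove dominance.

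Let $q\in S^2V^*$ have determinant 1. Adjunction gives an isomorphism $K_{Y_q}\cong\cO(-3)$, compatible with the action of $SL(V)$ on such forms. If $\ell\in R$ cuts $Y_q$ transversally, the residue along $\ell_0=\ell_1=\ell_2=0$ is a holomorphic 2-form $\sigma(q,\ell)$ on the intersection. Using local markings we regard it as a point of the 19-dimensional cone $\widehat{\mathcal D}_\kappa$ over $\mathcal D_\kappa$. Write $\sigma(q)=\sigma(q,\ell^w)$.

\smallskip
\emph{Step 1. At a general $q$, the map $q\mapsto\sigma(q)$ has rank $19$.}

First fix $q$ and let $d\sigma\colon R\to T\widehat{\mathcal D}_\kappa$ be the differential in $\ell$ at $\ell^w$. It is surjective. Indeed, in the notation of \S\ref{det} the surface has equations $(1,\ell_0,\ell_1,\ell_2)$ in $P$. A small change of the first equation is undone by an automorphism of $P$. So Lemma \ref{18} gives all directions in $\mathcal D_\kappa$, and rescaling $\ell_0$ rescales $\sigma$.

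The map $d\sigma$ kills $\mathfrak{sl}_3\cdot\ell$. We claim that it also kills each $\delta_m$. Up to a factor independent of $\ell$, the form $\sigma$ is the residue on $P$ along the four equations. This residue is unchanged by $SL(A)\times SL(A^*)$ and by unimodular changes of the equations. Working modulo $\varepsilon^2$, replace the equation $1$ by $1+\varepsilon\ell_m$. Then multiply all four matrices on both sides by $1-\frac\varepsilon2\ell_m\in SL(A)$. The first equation becomes $1$ again, and we subtract multiples of it to make the others traceless. They become
$$\ell_i-\tfrac\varepsilon2(\ell_m\ell_i+\ell_i\ell_m)_0,$$
where the subscript denotes the traceless part. The adjoint representation occurs once in $S^2\mathfrak{sl}_4$, whose irreducible summands have dimensions $1,15,20,84$. So the two nonzero equivariant symmetric products $(xy+yx)_0$ and $x\circ y$ are proportional. This proves the claim.

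By Lemma \ref{span}, $d\sigma$ is already surjective on $\mathfrak{sl}(V)\cdot\ell$. Moving $\ell$ by $g\in SL(V)$ has the same effect as moving $q$ by $g^{-1}$. Step 1 follows.

\smallskip
Let $t$ be a local coordinate on $T$ at $o$, and let $q$ vary in a small ball around a general form of determinant 1. Extend $q$ holomorphically to sections $s(q,t)$ of $\cG_t$. Extend $\sigma(q)$ to holomorphic 2-forms $\sigma(q,t)$ on their zero loci. Since $(\sigma(q),\kappa)=0$, we can write
$$(\sigma(q,t),\kappa)=t\,c(q,t)$$
with $c$ holomorphic.

\smallskip
\emph{Step 2. The function $c(q,0)$ is a nonzero constant.}

Write $S=S_q$ and $Y=Y_q$, so that $N_{S/X}=\cG|_S=N_{Y/G}|_S$. Let $\nu\in H^0(S,\cG)$ be the normal field given by $\partial/\partial t$, and let $\theta\in H^1(T_S)$ be its Kodaira--Spencer class. The formula for the derivative of the period map gives
$$c(q,0)=\pm\int_S\sigma(q)\wedge(\theta\lrcorner\,\kappa)=\pm\int_S\sigma(q)\wedge(\nu\cdot\zeta|_S).$$
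For the second equality, note that $\theta$ is the product of $\nu$ with the class of the normal sequence of $S\subset X$. The product of that class with $\kappa$ is $\zeta|_S$, by functoriality of the conormal sequence.

The forms $\ell_0,\ell_1,\ell_2$ are a regular sequence on $\cO_G$ and on $\cO_Y$. So their Koszul complex resolves the sequence $0\to I_{S/X}\to\cO_X\to\cO_S\to0$ by sums of twists of $0\to I_Y\to\cO_G\to\cO_Y\to0$. Denote the Koszul connecting maps by $\beta$, and the connecting maps of the two sequences by $\gamma$. We obtain a diagram which commutes up to sign:
$$\begin{CD}
H^0(S,\cG)@>\gamma>>H^1(X,\cG\otimes I_{S/X})@<q<<H^1(X,\cEnd\cG)\\
@V\beta VV @V\beta VV @V\beta VV\\
H^3(Y,\cG(-3))@>\gamma>>H^4(G,\cG\otimes I_Y(-3))@<q<<H^4(G,\cEnd\cG(-3)).
\end{CD}$$
The maps $q$ are induced by evaluation of an endomorphism on the section $q$.

In the top row we have $\gamma(\nu)=\pm q(\eta)$. To see this, represent $\eta$ by a \v Cech cocycle $\eta_{ij}$. To first order the section is given locally by $q+ts_i$, with $s_i-s_j=\pm\eta_{ij}(q)$, and $\nu=-s_i|_S$.

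In the bottom row both maps are isomorphisms. For $\gamma$ this holds because $\cG(-3)$ is acyclic. For $q$ it follows from the Koszul resolution
$$0\to\cG(-6)\to\cEnd\cG(-4)\to\cEnd\cG(-3)\to\cG\otimes I_Y(-3)\to0,$$
whose first two terms are acyclic by \S\ref{bott}. By \eqref{coh} and Proposition \ref{family}, the space $H^3(Y,\cG(-3))$ is therefore one-dimensional and is spanned by $\beta(\nu)=\pm\gamma^{-1}q\beta(\eta)$.

The map $\beta$ commutes up to sign with multiplication by $\zeta$. The map $\beta\colon H^2(K_S)\to H^5(K_Y)$ is compatible with the traces. So, up to a universal nonzero factor,
$$c(q,0)=\big\langle\gamma^{-1}q\beta(\eta),\,\zeta\big\rangle,$$
where the bracket is Serre duality on $Y$, defined by $K_Y\cong\cO(-3)$. This number is nonzero by Lemma \ref{zeta}.

The class $\beta(\eta)$ does not depend on $q$. It is $SL(V)$-invariant, because it lies in a one-dimensional representation. All the other ingredients of the last formula depend only on $(q,\kappa)$, and do so equivariantly. As $SL(V)$ acts transitively on the forms of determinant 1, the function $c(q,0)$ is constant on our ball.

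\smallskip
\emph{Step 3. Conclusion.}

Let $\sigma'(q,t)$ be the orthogonal projection of $\sigma(q,t)$ to $\kappa^\perp$, and put
$$\Psi_t(q)=\frac{\sigma'(q,t)}{c(q,t)}.$$
This is holomorphic in $(q,t)$ for small $t$. By Steps 1 and 2 the map $\Psi_0$ has rank 19. So $\Psi_t$ has rank at least 19 for small $t$. For fixed $t\neq0$ we have $\Psi_t=t\sigma'/(\sigma,\kappa)$, which depends only on the period point $[\sigma(q,t)]\in\mathcal D$. Hence the period map of the zero loci of sections of $\cG_t$ has rank 19.

The condition that the Kodaira--Spencer map $H^0(\cG_p)\to H^1(T_{Z(s)})$ has rank 19 is Zariski open in the pair $(p,s)$. We have shown that this open set is nonempty. Its image in $E$ therefore has finite complement, and for $p$ in this image the moduli map is dominant.
\end{proof}

We pass to the spinor variety.

\begin{proof}[Proof of Theorem \ref{B}]
Let $S=P\cap\PP(W)\subset\Sigma$ be as in \S\ref{spinor}. Its normal bundle is an extension of $F_1\otimes F_2$ by $\cO(1)^4$. By Lemma \ref{cohS} it has $h^1=0$ and $h^0=48+42=90$. So the Hilbert scheme of $\Sigma$ is smooth of dimension 90 at $[S]$.

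The surface $S$ is projectively normal and $\cO_S(k)$ has no higher cohomology for $k>0$. So the homogeneous ideals of the nearby surfaces vary flatly, and property (4) of Lemma \ref{cohS} holds on a Zariski neighbourhood of $[S]$. We must show that this neighbourhood dominates $\mathcal F_{11}$.

Let $\cH$ be a small ball around $[S]$ in the Hilbert scheme. Choose coordinates $(z,\tau)\in\CC^{18}\times\CC$ on $\mathcal D$ with $\mathcal D_\kappa=\{\tau=0\}$, and regard them as functions on $\cH$. By Lemma \ref{18} the map $z$ is a submersion. Moreover $\tau$ vanishes on a local section $\cH_0$ of $z$ consisting of surfaces in $P$. It is therefore enough to prove that $\tau$ is not identically zero on $\cH$.

Suppose that it is. Then $\cH\to\mathcal D_\kappa$ is a submersion. Its fibre through $[S]$ is smooth, carries a trivial family of surfaces, and has tangent space
$$\ker\big(H^0(N_{S/\Sigma})\to H^1(T_S)\big)=H^0(T_\Sigma|_S).$$
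So every $\xi\in H^0(T_\Sigma|_S)$ is tangent to a one-parameter family of maps $S\to\Sigma$. Pulling back $F$ we get a deformation of $F|_S$. Let $k(\xi)\in\Ext^1_S(F,F)$ be its Kodaira--Spencer class. Since the deformation extends to second order, the Yoneda square vanishes:
\begin{equation}\label{yoneda}
k(\xi)\circ k(\xi)=0\quad\text{in }\Ext_S^2(F,F).
\end{equation}
We show that this fails for some $\xi\in H^0(S,F_1\otimes F_2)$.

The class $k(\xi)$ is the contraction of the Atiyah class of $F$ with $\xi$. Up to sign it is the composition of the extension class of \eqref{taut} with the skew map $\xi\colon F^*\to F$. So for $\xi\in H^0(F_1\otimes F_2)$ it has just two components,
$$k'(\xi)\in\Ext^1(F_1,F_2),\qquad k''(\xi)\in\Ext^1(F_2,F_1).$$
Up to sign, $k'$ is the connecting map of
$$0\to F_1^*\otimes F_2\to V_1\otimes F_2\to F_1\otimes F_2\to0,$$
and similarly for $k''$. By Lemma \ref{cohS}, both $k'$ and $k''$ induce isomorphisms from the six-dimensional space $\Xi=H^0(F_1\otimes F_2)/(V_1\otimes V_2)$. By Serre duality the bilinear form
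$$B(\xi_1,\xi_2)=\tr\big(k''(\xi_1)\circ k'(\xi_2)\big)\in H^2(\cO_S)$$
is nondegenerate on $\Xi$.

The trace is graded symmetric, so
$$B(\xi_1,\xi_2)-B(\xi_2,\xi_1)=\tr\big(k(\xi_1)\circ k(\xi_2)\big).$$
The right hand side is Mukai's 2-form \cite{Mu84}. It is a multiple of the contraction of $\xi_1\wedge\xi_2$ with the trace of the square of the Atiyah class, that is, with $\operatorname{ch}_2(F)\in H^2(\Sigma,\Omega^2_\Sigma)$. This class is zero. Hence $B$ is symmetric, and there is $\xi$ with $B(\xi,\xi)\ne0$. The component $k''(\xi)\circ k'(\xi)$ of $k(\xi)\circ k(\xi)$ in $\Ext^2(F_1,F_1)$ is then nonzero. This contradicts \eqref{yoneda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We keep the notation of the previous proof. By Lemma \ref{cohS}(3) the kernels of the Gaussian maps form a vector bundle of rank 6 on $\mathcal D$. We trivialize it, after choosing a polarizing line bundle on the universal deformation and identifying its pullback to the family over $\cH$ with $\cO(1)$. Restriction of $\omega$ then gives a map $y\colon\cH\to\CC^6$. It vanishes on $\cH_0$, because $\Delta'$ is isotropic.

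We claim that $dy$ is surjective on $H^0(S,F_1\otimes F_2)$. A section $\xi$ of $F_1\otimes F_2\subset\Delta''\otimes\cO(1)$ is a linear map $\phi\colon W\to\Delta''$, and it deforms the embedding to $x\mapsto x+\varepsilon\phi(x)$. So $dy(\xi)=0$ exactly when the bilinear form $\omega(x,\phi(x'))$ on $W$ is symmetric.

Assume this. The quadric $\omega(x,\phi(x))$ vanishes on $S$, so it is the restriction of an element of $I_2(P)$. Let $\phi_0\colon\Delta'\to\Delta''$ be the polarization of that element. For $x\in S$ the vector $\phi(x)-\phi_0(x)\in\Delta''$ is orthogonal both to $W$ and to $\widehat T_xP$. These spaces span $\Delta'$ by transversality, so $\phi=\phi_0|_W$. The kernel of $dy$ on $H^0(F_1\otimes F_2)$ thus has dimension at most $\dim I_2(P)=36$. Since $42-36=6$, the claim follows.

As $dz$ vanishes on $H^0(F_1\otimes F_2)$, we can complete $(z,y)$ to coordinates $(z,y,y')$ on $\cH$ with $\cH_0=\{y=y'=0\}$. The function $\tau$ vanishes on $\cH_0$ but not identically. So it is nonconstant along a general ray $r\mapsto(z,ry,ry')$, while $z$ and $[y]\in\PP^5$ are constant along it. The map $(z,\tau,[y])$ therefore has generic rank 24.

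Hence our component dominates the $\PP^5$-bundle over $\mathcal F_{11}$ with fibres $\PP(\mathcal K_S)$. The general fibre of this map has dimension $90-24=66$ and is invariant under $\operatorname{Spin}(12)$. It remains to see that the general orbit has dimension 66, and it is enough to check this at $[S]$. As $H^0(T_S)=0$, we need the injectivity of
$$\mathfrak{so}_{12}=\mathfrak{sl}(A_1)\oplus\mathfrak{sl}(A_2)\oplus(V_1\otimes V_2)\to H^0(T_P|_S)\oplus H^0(S,F_1\otimes F_2).$$
On $V_1\otimes V_2$ this is Lemma \ref{cohS}(2). A nonzero vector field on $\PP(A_i)$ vanishes only on a finite union of proper linear subspaces, while the image of $S$ is irreducible and spans $\PP(A_i)$. This gives injectivity on the other summands.
\end{proof}

\section{Applications to moduli}\label{appl}

We first pass from surfaces to curves.

\begin{cor}
Fix $w$ and $p$ as in Theorem \ref{A}. The general canonical curve of genus $11$ is the zero locus of a section of $\cG_p\oplus\cO(1)$ on $X$. It is also a linear section $OG(6,12)\cap\PP^{10}$.
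\end{cor}
\begin{proof}
The space of pairs $(S,C)$ with $(S,H)\in\mathcal F_{11}$ and $C\in|H|$ is irreducible, and it dominates $\mathcal M_{11}$ by the theorem of Mori and Mukai \cite{MM}. So the general curve is a hyperplane section of a surface to which Theorems \ref{A} and \ref{B} apply.
\end{proof}

In particular we obtain an explicit dominant map $\PP^{20}\times\PP^{11}\dashrightarrow\mathcal M_{11}$. This gives new proofs of the unirationality of $\mathcal M_{11}$ \cite{CR} and of $\mathcal F_{11}$ \cite{Mu96}.

Finally we identify the bundles which embed our surfaces in $G(2,6)$. Let $o_S\in CH_0(S)$ be the Beauville--Voisin class. Recall that $H^2=20\,o_S$ and $c_2(S)=24\,o_S$ \cite{BV}.

\begin{prop}
Let $S\subset X$ be the zero locus of a transverse section of $\cG_p$, with $p\in T$. Then $c_2(U^*|_S)=8\,o_S$, and the image of $CH^2(X)_{\mathbb Q}$ in $CH_0(S)_{\mathbb Q}$ is $\mathbb Q\,o_S$. If $\operatorname{Pic}S=\mathbb ZH$, then $U^*|_S$ is stable with Mukai vector $(2,H,4)$.
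\end{prop}
\begin{proof}
As $X$ is rationally connected and $H^3(X,\mathbb Q)=0$, the group $CH^2(X)_{\mathbb Q}$ injects into $H^4(X,\mathbb Q)$ by \cite[Theorem 1]{BS}. By the Lefschetz theorem it is spanned by $H^2$ and $c=c_2(U^*)$. Moreover $\operatorname{ch}_2(\cG_p)=\operatorname{ch}_2(S^2U^*)=\frac52H^2-4c$ and $\operatorname{ch}_2(T_X)=\frac12H^2-2c$. So on $S$ we have $c_2(S)=2H^2-2c$. Since $CH_0(S)$ is torsion free, the first two assertions follow.

If $\operatorname{Pic}S=\mathbb ZH$, a destabilizing quotient of $U^*|_S$ has the form $I_{Z}(kH)$, with $Z$ finite and $k\le0$. It is globally generated, hence equal to $\cO_S$. This forces $c_2=0$, a contradiction.
\end{proof}

The universal zero locus is a projective bundle over $X$. So a cycle of codimension 2 defined on the universal family restricts, on a general fibre, to a class coming from $X$, and hence to a multiple of $o_S$. The argument of Pavic, Shen and Yin \cite{PSY} for the generalized Franchetta conjecture thus extends to genus 11, and recovers the theorem of Lu \cite{Lu}.

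\end{document}
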